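\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\Large Universality of Spectral Radii of Products of\\ Random Rectangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
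\noindent We study the spectral radius of an $n\times n$ product of $m$ independent rectangular matrices of sizes $n_r\times n_{r+1}$, where $n=\min_r n_r$ and $m$ may grow with $n$. The entries are independent, have bounded moments, and share only their first two moments with the standard complex normal law. Put $\Delta_n=\sum_{r=1}^m1/n_r$. We prove that the three limit laws found by Qi and Xie for Gaussian entries (Gumbel, intermediate and normal) hold for all such products when $\Delta_n=o(n^2)$. This range is sharp. Beyond it the centering depends on the fourth moments of the entries, and we determine the correction for all $\Delta_n=o(n^3)$. When $\Delta_n$ has a finite limit we also obtain the joint limit of the $k$ largest moduli.
\end{abstract}

\noindent\textbf{Keywords:} spectral radius, universality, product of random matrices, non-Hermitian random matrix, Gumbel distribution.

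\noindent\textbf{AMS 2020 Subject Classification:} 60B20, 15B52, 60F05, 60G70.

\section{Introduction}\label{intro}

Many limit laws of random matrix theory were first computed for Gaussian matrices, whose eigenvalues have an explicit joint density, and were only later shown to be insensitive to the distribution of the entries. The spectral radius of a non-Hermitian matrix is an example. Kostlan~\cite{Kos} observed that the eigenvalue moduli of the complex Ginibre ensemble are distributed as a set of independent variables, and Rider~\cite{Rid} derived a Gumbel limit for their maximum. Rider and Sinclair~\cite{RS} treated the real ensemble. Universality of the Gumbel limit for one matrix with independent and identically distributed (i.i.d.) complex entries was proved twenty years after~\cite{Rid}, by Cipolloni, Erd\H{o}s and Xu~\cite{CEX}. Their proof uses Girko's Hermitization, multi-resolvent local laws and Dyson Brownian motion.

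For products, the number $m$ of factors is a second large parameter. Jiang and Qi~\cite{JQ} found three different limits for the spectral radius of a product of $n\times n$ complex Ginibre matrices, according as $m/n$ tends to zero, to a positive number or to infinity. Qi and Xie~\cite{QX} extended this trichotomy to rectangular Gaussian factors, with $\Delta_n=\sum_r1/n_r$ in place of $m/n$. More recently, Ma and Meng~\cite{MM1,MM2} obtained exact rates of convergence for square Gaussian factors and described the rightmost eigenvalue. All these results rest on the explicit eigenvalue density.

Less is known about products with general entries. For fixed $m$, the limiting empirical spectral distribution is due to G\"otze and Tikhomirov~\cite{GT} and O'Rourke and Soshnikov~\cite{OS}. Coston and O'Rourke~\cite{CO} studied linear statistics, and Kopel, O'Rourke and Vu~\cite{KOV} proved local universality under a four moment matching condition. For growing $m$, Hanin and Nica~\cite{HN} proved a log-normal approximation for the norm of the product applied to a fixed vector, and Hanin and Jiang~\cite{HJ} proved universality of the global distribution of the singular values. To our knowledge, the limiting distribution of the spectral radius as $n\to\infty$ has not been obtained for general independent entries, even for two square factors.

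In this paper we remove the Gaussian assumption from the main theorem of~\cite{QX} in all three regimes. The entries need not be identically distributed or have densities, and the ratios $n_r/n$ are unrestricted. The only growth condition is $\Delta_n=o(n^3)$, which is automatic in the first two regimes. For square factors, the Gaussian statement is universal when $m=o(n^3)$, and a fourth cumulant enters the limit when $m$ is of order $n^3$. The case $m=1$ gives a different proof of the Gumbel law of~\cite{CEX}, without Hermitization or local laws.

Section~\ref{main} contains the statements and an outline of the method. Section~\ref{proofs} contains the lemmas and the proofs of the theorems.

\section{Main Results}\label{main}

Let $m=m_n\ge1$, and let $n_1,\dots,n_{m+1}$ be integers, depending on $n$, with $n=n_1=n_{m+1}=\min_rn_r$. For $1\le r\le m$ let $A_r=(x^{(r)}_{ab})$ be an $n_r\times n_{r+1}$ complex random matrix. We assume throughout that all the entries are independent and that
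\begin{equation}\label{A}
\E x^{(r)}_{ab}=\E\big(x^{(r)}_{ab}\big)^2=0,\qquad \E\big|x^{(r)}_{ab}\big|^2=1,\qquad \E\big|x^{(r)}_{ab}\big|^q\le C_q\quad(q\ge1),
\end{equation}
where $C_q$ does not depend on $n,r,a,b$. The \emph{Gaussian case} is the one in which all entries are standard complex normal. Denote the eigenvalues of $A_1\cdots A_m$ by $z_1,\dots,z_n$, with $|z_1|\ge\dots\ge|z_n|$. Put
\[
\Delta_n=\sum_{r=1}^m\frac1{n_r},\qquad
\kappa_r=\frac1{n_rn_{r+1}}\sum_{a,b}\Big(\E\big|x^{(r)}_{ab}\big|^4-2\Big),\qquad
\Xi_n=\sum_{r=1}^m\frac{\kappa_r}{n_rn_{r+1}},
\]
and suppose that
\begin{equation}\label{alpha}
\lim_{n\to\infty}\Delta_n=\alpha\in[0,\infty].
\end{equation}

We use the normalization of~\cite{QX}. Let $\psi=\Gamma'/\Gamma$, let $\Phi$ be the standard normal distribution function, and set
\[
\Phi_0(y)=\exp(-e^{-y}),\qquad \Phi_\alpha(y)=\prod_{j=0}^\infty\Phi(y+j\alpha^{1/2})\quad(0<\alpha<\infty),\qquad\Phi_\infty=\Phi .
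\]
If $\alpha>0$, let $a_n=0$ and $b_n=1$. If $\alpha=0$, let $L=\ln(1/\Delta_n)$ and
\[
a_n=L^{1/2}-L^{-1/2}\ln(\sqrt{2\pi}L),\qquad b_n=L^{-1/2}.
\]
Theorem~1 of Qi and Xie~\cite{QX} states that in the Gaussian case \eqref{alpha} implies
\begin{equation}\label{QX}
\lim_{n\to\infty}\PP\Big(\Delta_n^{-1/2}\Big\{2\ln|z_1|-\sum_{r=1}^m\psi(n_r)\Big\}\le a_n+b_ny\Big)=\Phi_\alpha(y),\qquad y\in\mathbb R.
\end{equation}
Our main result is the following.

\begin{theorem}\label{t1}
Assume \eqref{A}, \eqref{alpha} and $\Delta_n=o(n^3)$. Then for every $y\in\mathbb R$,
\begin{equation}\label{mainlimit}
\lim_{n\to\infty}\PP\Big(\Delta_n^{-1/2}\Big\{2\ln|z_1|-\sum_{r=1}^m\psi(n_r)+\Xi_n\Big\}\le a_n+b_ny\Big)=\Phi_\alpha(y).
\end{equation}
\end{theorem}

For finite $\alpha$ we can treat several eigenvalues at once. Let $\Pi_0$ be the Poisson process on $\mathbb R$ with intensity $e^{-y}dy$. For $0<\alpha<\infty$, let $\Pi_\alpha$ consist of the points $\xi_j-j\alpha^{1/2}$, $j\ge0$, where the $\xi_j$ are i.i.d.\ real standard normal variables.

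\begin{theorem}\label{t2}
Assume \eqref{A} and \eqref{alpha} with $\alpha<\infty$. For each fixed $k$, the vector
\[
\Big(\frac{2\ln|z_j|-\sum_{r=1}^m\psi(n_r)}{\Delta_n^{1/2}b_n}-\frac{a_n}{b_n}\Big)_{1\le j\le k}
\]
converges in distribution to the $k$ largest points of $\Pi_\alpha$, in decreasing order.
\end{theorem}

Since $|\Xi_n|\le C\Delta_n/n$ and $\Delta_n\ge1/n$, we have $\Xi_n=o(\Delta_n^{1/2}b_n)$ whenever $\Delta_n=o(n^2)$. For square factors with $\kappa_r=\kappa$ we have $\Xi_n\Delta_n^{-1/2}=\kappa(m/n^3)^{1/2}$. Theorem~\ref{t1} therefore locates the threshold for universality.

\begin{coro}\label{c1}
Assume \eqref{A} and \eqref{alpha}.\\
(a) If $\Delta_n=o(n^2)$, then \eqref{QX} holds. In particular it holds whenever $m=o(n^3)$, and the limit is Gumbel whenever $m=o(n)$.\\
(b) Suppose that $n_r=n$ for all $r$, that $\E|x^{(r)}_{ab}|^4=2+\kappa$ for a constant $\kappa$, and that $m/n^3\to c\in(0,\infty)$. Then the limit in \eqref{QX} equals $\Phi(y+\kappa\sqrt c)$. Thus $o(n^2)$ cannot be replaced by $O(n^2)$ in (a).
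\end{coro}

\noindent{\bf Remark 1.} The Gaussian result \eqref{QX} needs no upper bound on $\Delta_n$, but under \eqref{A} some bound is necessary. If the factors are square, the entries have a fixed law with an atom at zero, and $m\ge e^{n^3}$, then one of the factors vanishes with probability tending to one. We do not claim that $o(n^3)$ is the optimal range for the corrected formula \eqref{mainlimit}.

\medskip
\noindent{\bf Remark 2.} Real entries are excluded by \eqref{A}. For $m=1$, the paper~\cite{CEX} also treats the arguments of the extreme eigenvalues and convergence of moments, which we do not consider.

\medskip
\noindent{\bf Strategy for the proofs.} For $\alpha<\infty$ we linearize the product by a block cyclic matrix, as in~\cite{BJW,OS}. Where the entries of its resolvent are not too large on a given circle, the number of eigenvalues outside that circle is a locally constant function of the matrix. Any function of this number, multiplied by a smooth cutoff on the resolvent entries, is therefore smooth, and the cutoff itself bounds the derivatives (Lemma~\ref{deriv}). Lindeberg's method then applies (Lemma~\ref{compare}), and an a priori resolvent bound is needed only in the Gaussian case (Lemma~\ref{gauss}). The third order terms are removed by an identity expressing invariance under diagonal unitary conjugation. For $\alpha=\infty$ we compare the spectral radius with the norm of a single column and use the martingale central limit theorem.

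Several ingredients come from earlier work. Placing a smooth cutoff inside the test function is a device of Tao and Vu~\cite{TV}, and our interpolation is that of Knowles and Yin~\cite{KY}. Cancellation of terms in which an index occurs an odd number of times is familiar in Green function comparison; see Schnelli and Xu~\cite{SX}. The column by column use of the Schur form follows Chalker and Mehlig~\cite{CM} and Bourgade and Dubach~\cite{BD}. For $\alpha=\infty$, we use orthogonality of minors as Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada~\cite{BCG} do, and Lemma~\ref{clt} is a counterpart for very long products of the log-normal law in~\cite{HN}. We use \eqref{QX} in the Gaussian case with $\alpha=0$.

\section{Proofs}\label{proofs}

Section~\ref{s1} collects the lemmas, and Section~\ref{s2} deduces the theorems. We write $\Delta=\Delta_n$ and always take $n$ large. Positive constants $C,c$ may change from line to line and do not depend on $n$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\ve_j$ denotes a coordinate vector. Set
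\[
\hat A_r=n_r^{-1/2}A_r,\qquad P=\hat A_1\cdots\hat A_m .
\]
We shall use the expansion
\begin{equation}\label{psi}
\psi(x)=\ln x-\frac1{2x}-\frac1{12x^2}+O(x^{-4}),\qquad x\to\infty.
\end{equation}

\subsection{Some Preliminary Lemmas}\label{s1}

In Lemmas~\ref{schur}--\ref{compare} we assume $\alpha<\infty$, so that $1/n\le\Delta\le C$. For fixed $y\in\mathbb R$ define $t=t_n(y)$ by
\[
2\ln t=\sum_r\big(\psi(n_r)-\ln n_r\big)+\Delta^{1/2}(a_n+b_ny),
\]
and let $N(y)$ be the number of eigenvalues of $P$ of modulus greater than $t$. By \eqref{psi}, $|\ln t|\le C$. If $\alpha=0$, then $2\ln t\sim(\Delta L)^{1/2}$, and in particular $t>1$.

For $|\omega|=1$ put $\zeta_1=\omega t^{-1/(n_1\Delta)}$ and $\zeta_r=t^{-1/(n_r\Delta)}$ for $2\le r\le m$. Then
\begin{equation}\label{zeta}
\zeta_1\cdots\zeta_m=\omega/t,\qquad c\le|\zeta_r|^2\le e^{C_0/n_r},
\end{equation}
where $C_0\ge0$ is a constant and $C_0=0$ if $\alpha=0$.

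We read the index $r$ modulo $m$. Let $V$ be the disjoint union of sets $V_1,\dots,V_m$ with $|V_r|=n_r$, and write $d_v=n_r$ for $v\in V_r$. Let $X$ be the $V\times V$ matrix whose $(r,r+1)$ block is $A_r$ and whose other blocks vanish. Let $D$ be the diagonal matrix equal to $\zeta_rn_r^{-1/2}$ on $V_r$. Then $\det(\Id-DX)=\det(\Id-\omega P/t)$. When this is nonzero, define
\begin{equation}\label{GH}
G=(\Id-DX)^{-1},\qquad H=XG,\qquad \widetilde G=(\Id-XD)^{-1}.
\end{equation}
Thus $G=\Id+DH$ and $\widetilde G=\Id+HD$. The blocks of $G$ are denoted by $G^{rs}$, and $G^{11}=(\Id-\omega P/t)^{-1}$. Finally, fix
\begin{equation}\label{const}
\delta=\tfrac1{100},\qquad\eps=\tfrac1{200},\qquad p=400,\qquad K=\Delta^{-1/4}n^{4\delta}.
\end{equation}
Note that $cn^{0.04}\le K\le n^{0.29}$.

Lemmas~\ref{schur}--\ref{gauss} concern the Gaussian case only. The first is the generalized Schur decomposition of Adhikari et al.~\cite{ARRS}, with the eigenvalues in a random order suggested by Kostlan's argument~\cite{Kos}.

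\begin{lemma}\label{schur}
The Gaussian factors can be realized as $A_r=U_rT_rU_{r+1}^*$, where $U_1,\dots,U_m$ are independent Haar unitary matrices, independent of $(T_r)$, and the following hold.\\
(a) $T_r(i,j)=0$ if $j\le n$ and $i>j$. The entries with $i<j\le n$ or $j>n$ are i.i.d.\ standard complex normal and independent of $\cD=\sigma(T_r(j,j):r\le m,\ j\le n)$.\\
(b) The variables $|T_r(j,j)|^2$, $r\le m$, $j\le n$, are independent, with laws $\mathrm{Gamma}(n_r-j+1)$.\\
(c) The eigenvalues of $P$ are $\lambda_j=\prod_rn_r^{-1/2}T_r(j,j)$. Their mean counting measure $\nu$ is rotation invariant, and for every bounded real Borel function $f$,
\begin{equation}\label{laplace}
\E\exp\Big(\sum_jf(\lambda_j)\Big)\le\exp\Big(\int(e^f-1)\,d\nu\Big).
\end{equation}
\end{lemma}

\pf We recall the change of variables. Almost surely the eigenvalues of $A_1\cdots A_m$ are distinct and nonzero. Each eigenvalue $z$ determines one family of lines $\ell_r\subset\mathbb C^{n_r}$ with $A_r\ell_{r+1}=\ell_r$. In orthonormal bases adapted to these lines,
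$A_r=\left(\begin{smallmatrix}t_r&*\\0&A_r'\end{smallmatrix}\right)$ with $\prod_rt_r=z$. Moving the lines in directions $w_r\in\mathbb C^{n_r-1}$ changes the lower left blocks, to first order, by $t_rw_r-A_r'w_{r+1}$. This complex linear map of $(w_r)$ has determinant
\[
\prod_rt_r^{n_r-n}\cdot\det(z\Id-A_1'\cdots A_m'),
\]
and the real Jacobian is its squared modulus. Repeat the step $n$ times, taking the eigenvalues in uniformly random order and choosing the adapted bases uniformly. On the space of matrices with the zero pattern in (a), the resulting $(T_r)$ has density proportional to
\begin{equation}\label{dens}
\prod_{j<k}|\lambda_j-\lambda_k|^2\prod_{r,j}|T_r(j,j)|^{2(n_r-n)}\exp\Big(-\sum_r\|T_r\|^2\Big).
\end{equation}

Under \eqref{dens}, the law of $(\lambda_j)$ is a squared Vandermonde determinant times a power of a rotation invariant measure. Normalize the monomials $1,\lambda,\dots,\lambda^{n-1}$ to be orthonormal for that measure, and let $M$ be their Gram matrix with the extra weight $e^f$. By Andr\'eief's identity the left side of \eqref{laplace} is $\det M$. Since $M$ is positive definite, $\det M\le\exp\tr(M-\Id)$, which is the right side. This proves (c), a statement that does not depend on the order.

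Now choose the order with probability proportional to $\prod_j|\lambda_j|^{2(n-j)}$. This multiplies \eqref{dens} by
\[
n!\prod_j|\lambda_j|^{2(n-j)}\Big/\sum_{\pi\in S_n}\prod_j|\lambda_{\pi(j)}|^{2(n-j)} .
\]
The factor depends only on the diagonals, so (a) holds. Its denominator is the average of $\prod_{j<k}|\lambda_j-\lambda_k|^2$ over the phases, so integrating out the phases gives (b). By unitary invariance of the Gaussian law, the $U_r$ may be replaced by independent Haar matrices. \done

By Lemma~\ref{schur}(b), for every integer $s\ge1$,
\[
\E|\lambda_j|^{2s}=\prod_r\prod_{i=0}^{s-1}\Big(1+\frac{i-j+1}{n_r}\Big).
\]
Markov's inequality gives
\begin{equation}\label{tail}
\PP(\ln|\lambda_j|^2\ge v)\le\exp\big(-sv-s(j-1)\Delta+s^2\Delta/2\big),\qquad v\in\mathbb R.
\end{equation}

\begin{lemma}\label{counts}
For fixed $y_1,\dots,y_k$, the vector $(N(y_i))_{i\le k}$ converges in distribution to $(\Pi_\alpha(y_i,\infty))_{i\le k}$. If $\alpha=0$, then $\E N(y)\to e^{-y}$. If $\alpha>0$, then $\ln|\lambda_j/t|$ has a nondegenerate normal limit for each fixed $j$.
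\end{lemma}

\pf The moduli $|\lambda_j|$ are independent. Let $\alpha=0$. Taking $s=\lceil\Delta^{-1/2}\rceil$ in \eqref{tail} shows that $\max_j\PP(|\lambda_j|>t)\to0$. By \eqref{QX}, $\prod_j\PP(|\lambda_j|\le t)\to\exp(-e^{-y})$. Hence $\E N(y)\to e^{-y}$ for every $y$, and the Poisson limit theorem for null arrays applies.

Let $\alpha>0$ and fix $j$. The $l$th cumulant of $\ln|\lambda_j|^2+\sum_r\ln n_r$ is $\sum_r\psi^{(l-1)}(n_r-j+1)$. It equals $\sum_r\psi(n_r)-(j-1)\alpha+o(1)$ for $l=1$, equals $\alpha+o(1)$ for $l=2$, and is $o(1)$ for $l\ge3$. This gives the normal limits. By \eqref{tail} with $s=1$, the indices $j>J$ contribute at most $Ce^{-cJ}$ to $\E N(y)$, and the convergence of the counts follows. \done

An \emph{arc} is a possibly empty set $I\subset\{1,\dots,m\}$ of cyclically consecutive indices. Put $\Delta_I=\sum_{r\in I}1/n_r$ and $\gamma_{j,r}=|T_r(j,j)|^2/n_r$. Call $j\le n$ \emph{regular} if
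\[
\prod_{r\in I}\gamma_{j,r}\le\exp\big(\delta-(1-\delta)(j-1)\Delta_I\big)\quad\text{for every arc }I.
\]

\begin{lemma}\label{regular}
With $k=\max(j-1,1/\Delta)$, the probability that $j$ is not regular is at most $C(1+k\Delta)e^{-c\sqrt k}$. Moreover, $\max_I\prod_{r\in I}\gamma_{j,r}=O_p(1)$ for each fixed $j$.
\end{lemma}

\pf Let $\Sigma(I)=\sum_{r\in I}(\gamma_{j,r}-\E\gamma_{j,r})$. Since $\ln x\le x-1$,
\[
\sum_{r\in I}\ln\gamma_{j,r}\le\Sigma(I)-(j-1)\Delta_I .
\]
As $\sum_r\operatorname{Var}\gamma_{j,r}\le\Delta$, Kolmogorov's inequality gives the second assertion.

Since $1/n_r\le1/k$, we can split $\{1,\dots,m\}$ into at most $1+k\Delta$ consecutive blocks $B$ with $\Delta_B\le2/k$, all but the last having $\Delta_B\ge1/k$. For $|s|\le n/2$ we have $\E\exp(s(\gamma_{j,r}-\E\gamma_{j,r}))\le\exp(s^2/n_r)$. Apply Doob's inequality with $s=\pm\sqrt k/2$ in each block. Outside an event of probability $C(1+k\Delta)e^{-\delta\sqrt k/16}$, we get $|\Sigma|\le\delta/8$ on every initial segment of every block, and so $|\Sigma|\le\delta/4$ on every subinterval of a block. An arc $I$ is a disjoint union of at most $k\Delta_I+3\le4+(j-1)\Delta_I$ such subintervals. Thus $\Sigma(I)\le\delta+\delta(j-1)\Delta_I$, and $j$ is regular. \done

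Define $\varphi(\lambda)=\omega\lambda/(t-\omega\lambda)$, so that $1+\varphi(\lambda)=(1-\omega\lambda/t)^{-1}$.

\begin{lemma}\label{linear}
Let $\alpha=0$. Put $\eta=\Delta^{1/2}/L$, $u(\lambda)=\ln(t^2/|\lambda|^2)$ and $\tilde\varphi=\varphi\,\one\{|u|>\eta\}$. Then $\PP(\min_j|u(\lambda_j)|>\eta)\to1$. Uniformly in $\omega$, for each fixed integer $l\ge2$,
\begin{equation}\label{phiint}
\Delta\int|\tilde\varphi|^2d\nu\le\frac L2+C,\qquad\Delta^l\int|\tilde\varphi|^{2l}d\nu\le C,
\end{equation}
and
\begin{equation}\label{trace}
\E\Big|\sum_j\tilde\varphi(\lambda_j)\Big|^{2p}\le C(\sqrt n\ln n)^{2p}.
\end{equation}
\end{lemma}

\pf Since $\eta=\Delta^{1/2}b_n^2$, we have $\nu(|u|\le\eta)=\E N(y-b_n)-\E N(y+b_n)$. This tends to zero by Lemma~\ref{counts} and monotonicity.

Sum \eqref{tail} over $j$, with $v=2\ln t-\Delta^{1/2}$ and $s=\lceil(L/\Delta)^{1/2}\rceil$. This gives
\begin{equation}\label{near}
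\nu(u\le\Delta^{1/2})\le e^{-L/2+o(L)}\big(1+(s\Delta)^{-1}\big)\le\Delta^{-o(1)}.
\end{equation}
For $x\ge0$, apply \eqref{tail} with $v=-x$ and $s=\lceil\Delta^{-1/2}\rceil$ to the indices with $(j-1)\Delta>x$. Since $t>1$, we obtain $\nu(u\le x)\le x/\Delta+C\Delta^{-1/2}$. Integration by parts shows that, for every smooth function $g$ decreasing to zero,
\begin{equation}\label{far}
\int_{\{u>\Delta^{1/2}\}}g(u)\,d\nu\le\frac1\Delta\int_{\Delta^{1/2}}^\infty g(x)\,dx+C\Delta^{-1/2}g(\Delta^{1/2}).
\end{equation}

On the circle $\{u=x\}$, the average of $|\varphi|^2$ is $|e^x-1|^{-1}$ and the maximum of $|\varphi|$ is $|e^{x/2}-1|^{-1}$. So for $l\ge1$ the average of $|\tilde\varphi|^{2l}$ is at most $C\eta^{1-2l}$, and it is at most $Cx^{1-2l}$ if $x>0$. By \eqref{near}, the region $\{u\le\Delta^{1/2}\}$ contributes at most $\Delta^{1/2-o(1)}$ to either expression in \eqref{phiint}. For the remaining region use \eqref{far} with $g(x)=\Delta/(e^x-1)$ and with $g(x)=C\Delta^lx^{1-2l}$. This proves \eqref{phiint}.

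Let $f$ be one of $\pm\eta\operatorname{Re}\tilde\varphi$, $\pm\eta\operatorname{Im}\tilde\varphi$. Then $|f|\le C$, and $\int f^2d\nu\le C$ by \eqref{phiint}. The circular average of $\varphi$ is $0$ for $|\lambda|<t$ and $-1$ for $|\lambda|>t$, so $|\int f\,d\nu|\le\eta\,\E N(y)\le C$. By \eqref{laplace}, $\E\exp(\sum_jf(\lambda_j))\le C$. Since $1/\eta\le\sqrt n\ln n$, \eqref{trace} follows. \done

\begin{lemma}\label{gauss}
For every $\theta>0$ there are a constant $C$ and events $E_n$ with $\liminf\PP(E_n)\ge1-\theta$ such that
\[
\E\big(|H_{uv}|^{2p}\one_{E_n}\big)\le CK^{2p}\qquad\text{for all }u,v\in V\text{ and }|\omega|=1 .
\]
\end{lemma}

\pf Let $\widehat G$ be the matrix $G$ formed from the $T_r$ in place of the $A_r$, so that $G^{rs}=U_r\widehat G^{rs}U_s^*$. Fix $r$ and $\omega$. Let $\vg(s,j)\in\mathbb C^{n_r}$ be the $j$th column of $\widehat G^{rs}$. For $0\le j\le n$ put
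\[
S_j(s)=\sum_{i\le j}\|\vg(s,i)\|^2,\qquad M_j=\max_s\E\big(S_j(s)^p\mid\cD\big)^{1/p}.
\]

{\it Step 1. A recursion for $M_j$.} Fix $j\le n$, and write $\beta_q=\zeta_qn_q^{-1/2}T_q(j,j)$ and $w_j=\prod_q\beta_q=\omega\lambda_j/t$. The identity $G=\Id+GDX$ for $\widehat G$, iterated once around the cycle, gives
\begin{equation}\label{column}
\vg(s,j)=\frac1{1-w_j}\sum_{q=s-m}^{s-1}\beta_{q+1}\cdots\beta_{s-1}\Big(\one\{q+1\equiv r\}\ve_j+\frac{\zeta_q}{\sqrt{n_q}}\sum_{i<j}T_q(i,j)\vg(q,i)\Big).
\end{equation}
By induction, $\vg(s,j)$ lies in the span of $\ve_1,\dots,\ve_j$ and depends only on the first $j$ columns of $T_1,\dots,T_m$. Define the $\cD$-measurable quantities
\[
f_j=\frac1{|1-w_j|^2}\max_s\sum_{q=s-m}^{s-1}\frac{|\zeta_q|^2}{n_q}|\beta_{q+1}\cdots\beta_{s-1}|^2,\qquad
f_j^*=\frac1{|1-w_j|^2}\max_I\prod_{q\in I}|\beta_q|^2 .
\]
The multiple of $\ve_j$ in \eqref{column} is orthogonal to the remaining part $Z$. Hence $S_j(s)\le S_{j-1}(s)+\|Z\|^2+f_j^*$. Given $\cD$ and the first $j-1$ columns, $Z$ is a centered complex Gaussian vector. The conditional mean $\sigma^2$ of $\|Z\|^2$ is a combination of the $S_{j-1}(q)$ with nonnegative $\cD$-measurable coefficients of sum at most $f_j$. By convexity, the conditional mean of $\|Z\|^{2l}$ is at most $l!\,\sigma^{2l}$. The binomial formula and the inequalities of H\"older and Minkowski now yield
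\begin{equation}\label{rec}
M_j\le\Theta(f_j)M_{j-1}+f_j^*,\qquad\text{where }\ \Theta(f)=\Big(\sum_{l=0}^p(pf)^l\Big)^{1/p}.
\end{equation}
For $f,f'\ge0$ we have $1+f\le\Theta(f)\le e^{f+Cf^2}$ and $\Theta(f+f')\le e^{Cf'}\Theta(f)$.

\medskip
{\it Step 2. The first $n$ columns.} Let $j_0=\min(n,\lceil J/\Delta\rceil)$, where $J\ge1$ is a large constant. We choose $E_n\in\cD$, not depending on $\omega$, on which all $j>j_0$ are regular and for which
\begin{equation}\label{top}
\E\big((1+\Delta M_{j_0})^p\one_{E_n}\big)\le C(\Delta^{-1/2}n^{2\delta})^p .
\end{equation}

{\it Case 1: $\alpha=0$.} Let $E_n$ be the event that every $j$ is regular and $\min_j|u(\lambda_j)|>\eta$. By Lemmas~\ref{regular} and~\ref{linear}, $\PP(E_n)\to1$. On $E_n$, both $f_j$ and $\Delta f_j^*$ are at most
\[
e^\delta\Delta|1+\varphi(\lambda_j)|^2\le e^{2\delta}\Delta|\tilde\varphi(\lambda_j)|^2+C\Delta=:\bar f_j .
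\]
By \eqref{rec}, $1+\Delta M_j\le\Theta(\bar f_j)(1+\Delta M_{j-1})$. Since $j_0\Delta\le C$, it follows from \eqref{laplace} and \eqref{phiint} that the left side of \eqref{top} is at most
\[
C\,\E\prod_{j=1}^n\Theta\big(e^{2\delta}\Delta|\tilde\varphi(\lambda_j)|^2\big)^p\le C\exp(pe^{2\delta}L/2).
\]
As $L\le\ln n$, this proves \eqref{top}.

{\it Case 2: $\alpha>0$.} Now $j_0$ is bounded. Let $E_n$ be the event that all $j>j_0$ are regular, and that $\max_I\prod_{q\in I}\gamma_{j,q}\le J'$ and $|1-|w_j||\ge1/J'$ for all $j\le j_0$. By Lemmas~\ref{counts} and~\ref{regular}, $\liminf\PP(E_n)\ge1-\theta$ if first $J$ and then $J'$ are large enough. On $E_n$, \eqref{rec} gives $M_{j_0}\le C$, and \eqref{top} follows.

\smallskip
In both cases, let $j>j_0$ and work on $E_n$. For large $J$ we have $C_0\le\delta(j-1)$, so by \eqref{zeta},
\begin{equation}\label{decay}
\prod_{q\in I}|\beta_q|^2\le e^{\delta-\rho\Delta_I}\quad\text{for every arc }I,\qquad\text{where }\rho=(1-2\delta)(j-1).
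\end{equation}
Taking the whole cycle for $I$ shows that $|1-w_j|^{-2}\le e^\delta$ if $J$ is large. Hence $f_j^*\le C$. Comparing the sum in $f_j$ with an integral, whose mesh is at most $1/n$, gives
\[
f_j\le e^{3\delta}e^{\rho/n}\int_0^\infty e^{-\rho x}dx\le\frac{1+6\delta}{j-1}+\frac Cn .
\]
Therefore $\prod_{i=j+1}^n\Theta(f_i)\le C(n/j)^{1+6\delta}$ for $j\ge j_0$, and \eqref{rec} gives $M_n\le C(n/j_0)^{1+6\delta}(M_{j_0}+j_0)$. Since $1/\Delta\le j_0\le C/\Delta$, we get $M_n/n\le Cn^{6\delta}(1+\Delta M_{j_0})$. By \eqref{top},
\begin{equation}\label{Mn}
\E\big((M_n/n)^p\one_{E_n}\big)\le CK^{2p}.
\end{equation}

\medskip
{\it Step 3. The other columns.} For $2\le s\le m$ and $n<j\le n_s$,
\[
\vg(s,j)=\one\{s=r\}\ve_j+\frac{\zeta_{s-1}}{\sqrt{n_{s-1}}}\sum_{i=1}^{n_{s-1}}T_{s-1}(i,j)\vg(s-1,i).
\]
There are no such columns for $s=1$. By induction on $s$, the vectors $\vg(s-1,i)$ do not depend on the columns $j>n$ of $T_{s-1},\dots,T_m$, and they lie in the span of $\ve_1,\dots,\ve_n$ if $s\le r$. Writing $W_s=\|\widehat G^{rs}\|^2/n_s$, we obtain
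\[
n_sW_s=S_n(s)+(n_s-n)\one\{s=r\}+|\zeta_{s-1}|^2W_{s-1}Y_s .
\]
Conditionally on $\cD$ and $\widehat G^{r,s-1}$, the variable $Y_s$ is a convex combination of $\mathrm{Gamma}(n_s-n)$ variables, or zero if $n_s=n$. Its conditional $L^p$ norm is thus at most $n_s-n+p$. So $\overline W_s=\E(W_s^p\mid\cD)^{1/p}$ satisfies $\overline W_1\le M_n/n$ and
\[
\overline W_s\le\frac{M_n}{n_s}+\one\{s=r\}+e^{C_0/n_{s-1}}\Big(1-\frac{n-p}{n_s}\Big)\overline W_{s-1}.
\]
Induction gives $\overline W_s\le e^{C_0\Delta}(1+M_n/(n-p))$. By \eqref{Mn}, $\E(W_s^p\one_{E_n})\le CK^{2p}$ for every $s$.

\medskip
{\it Step 4. Individual entries.} Let $B$ be a deterministic $n_r\times n_s$ matrix, with $\tr B=0$ if $r=s$. Every entry of $U_rBU_s^*$ has $L^{2p}$ norm at most $C\|B\|(n_rn_s)^{-1/2}$. Indeed, a uniform unit vector is the direction of a Gaussian vector and is independent of its length. The bound thus follows from equivalence of moments for Gaussian bilinear and quadratic forms, with polarization for the off-diagonal entries when $r=s$.

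The column formulas above give $\tr\widehat G^{rr}=n_r+\sum_j\varphi(\lambda_j)$. Apply the bound to $\widehat G^{rs}$, or to its traceless part if $r=s$. Since $H=D^{-1}(G-\Id)$, for $u\in V_r$ and $v\in V_s$ we get
\[
\E\big(|H_{uv}|^{2p}\mid T_1,\dots,T_m\big)\le CW_s^p+Cn^{-p}\Big|\sum_j\varphi(\lambda_j)\Big|^{2p}.
\]
If $\alpha=0$, the last term is controlled on $E_n$ by \eqref{trace}. If $\alpha>0$, then $\sum_j|\varphi(\lambda_j)|\le C$ on $E_n$ by \eqref{decay}. The lemma follows. \done

We turn to general entries. An \emph{edge} is a pair $e=(a,b)\in V_r\times V_{r+1}$, with initial vertex $a$ and terminal vertex $b$. We regard $H$ and $N(y)$ as deterministic functions of the array $x=(x_e)$ of entries. Fix $y_1,\dots,y_k$, and let $\Omega$ be the set of the $kn^2$ parameter pairs $(y_i,\omega)$ with $\omega^{n^2}=1$. Define
\[
h_{ij}=\frac{H_{ij}}{K(d_id_j)^{2\eps}},\qquad\cU(x)=\sum_\Omega\sum_{i,j\in V}|h_{ij}|^{2p},
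\]
with $\cU(x)=\infty$ if $\Id-DX$ is singular at some point of $\Omega$. The map $\cU$ is continuous with values in $[0,\infty]$, and it is smooth where finite. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. For $\mathcal S\subset\mathbb Z^k$ put
\begin{equation}\label{F}
F(x)=\chi(\cU(x))\,\one\{(N(y_1),\dots,N(y_k))\in\mathcal S\}.
\end{equation}

The function $F$ is smooth everywhere. To see this, suppose $\cU(x)<3$. At each point of $\Omega$ we have $\|G^{11}\|\le\sqrt n+CKn^{1/2+4\eps}\le n$, so every eigenvalue $\lambda$ of $P$ satisfies $|1-\omega\lambda/t|\ge1/n$. The roots of unity are spaced $2\pi/n^2$ apart, so no eigenvalue has modulus $t_n(y_i)$. The indicator in \eqref{F} is therefore locally constant on the open set $\{\cU<3\}$, while $F$ vanishes on the open set $\{\cU>2\}$.

Let $\cB$ be the set of arrays with $|x_{ab}|\le(d_ad_b)^\eps$ for every edge $(a,b)$. For $\cI\subset V$ and $u\in V$ define
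\[
\tau_u=\tau_u^\cI=K^{1/2}d_u^{2\eps-1/2}+K^{-1/2}d_u^{-\eps}\one\{u\in\cI\}.
\]
By \eqref{const},
\begin{equation}\label{tau}
d_u^{-1/2}\le\tau_u\le d_u^{-\eps}.
\end{equation}
Given a set $\cF$ of edges, put $\tilde\tau_u=\tau_u+d_u^{-1/4}$ if $u$ is both the initial vertex of an edge of $\cF$ and the terminal vertex of an edge of $\cF$. Otherwise put $\tilde\tau_u=\tau_u$.

\begin{lemma}\label{deriv}
For each $x\in\cB$ there is a measure $\pi_x$ on $\{\cI\subset V:|\cI|\le12\}$, of total mass at most $C$, with the following property. Let $\cF$ consist of one or two edges, and let $x'\in\cB$ agree with $x$ outside $\cF$. If $1\le l\le6$ and $e_s=(a_s,b_s)\in\cF$ for $1\le s\le l$, then
\[
|\nabla_{e_1}\cdots\nabla_{e_l}F(x')|\le C\int\prod_{s=1}^l\tilde\tau_{a_s}^\cI\tilde\tau_{b_s}^\cI\,\pi_x(d\cI),
\]
where each $\nabla_e$ is either $\partial_e=\partial/\partial x_e$ or $\bar\partial_e=\partial/\partial\bar x_e$.
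\end{lemma}

\pf Suppose first that $\cU(x)$ is bounded by some constant, on which the constants below may depend. At each point of $\Omega$ set
\[
\mu_i=d_i^{-\eps}+\max_v(|h_{iv}|+|h_{vi}|),\qquad h^*_{ij}=|h_{ij}|+\mu_i\mu_j .
\]
Since $2p\eps=4$, we have $\sum_\Omega\sum_i\mu_i^{2p}\le C(n^2\sum_rn_r^{-3}+\cU(x))\le C$. Hence $\max_i\mu_i\le C$ and
\begin{equation}\label{mass}
\sum_\Omega\sum_{i,j}(h^*_{ij})^{2p}\le C .
\end{equation}
Put $Q=GD=D+DHD$. From $G=\Id+DH$ and $\widetilde G=\Id+HD$ we obtain, with $\cI=\{i,j\}$,
\begin{equation}\label{entry}
\frac{|\widetilde G_{iu}G_{vj}|}{K(d_id_j)^{2\eps}}\le C\mu_i\mu_j\tau_u\tau_v,\qquad
|Q_{vu}|\le C\big(d_u^{-1/2}\one\{u=v\}+K(d_ud_v)^{2\eps-1/2}\big).
\end{equation}

Let $Y=X(x')-X(x)$. This matrix has at most two nonzero entries, and $|Y_{ab}|\le2(d_ad_b)^\eps$. By \eqref{entry}, $(d_ud_v)^\eps|Q_{vu}|\to0$ uniformly. Hence the resolvent expansion
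\begin{equation}\label{expand}
H(x')=H+\widetilde G\Big(\sum_{s\ge0}Y(QY)^s\Big)G
\end{equation}
converges, where the right side is evaluated at $x$. The matrix in parentheses has at most four nonzero entries, and its $(u,v)$ entry is $O((d_ud_v)^\eps)$. By \eqref{tau} and \eqref{entry}, $|h_{ij}(x')-h_{ij}(x)|\le C\mu_i\mu_j$. Consequently $\mu_i(x')\le C\mu_i(x)$, and
\begin{equation}\label{stable}
h^*_{ij}(x')\le Ch^*_{ij}(x),\qquad\cU(x')\le C.
\end{equation}

Now let $x\in\cB$ be arbitrary. By \eqref{stable} with $x$ and $x'$ interchanged, there is a constant $C'$ such that $\cU(x')\le2$ implies $\cU(x)\le C'$. If $\cU(x)>C'$, then $F$ vanishes near every admissible $x'$, and we take $\pi_x=0$.

Suppose $\cU(x)\le C'$. The entries of $H$ are holomorphic in $x$. By \eqref{expand} with base point $x'$, the derivative $\partial_{e_1}\cdots\partial_{e_l}H_{ij}(x')$ is the sum, over the $l!$ orderings of the edges, of
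\[
\widetilde G_{ia_1}Q_{b_1a_2}\cdots Q_{b_{l-1}a_l}G_{b_lj}
\]
evaluated at $x'$. Here $|Q_{b_sa_{s+1}}|\le C\tilde\tau_{b_s}\tilde\tau_{a_{s+1}}$ by \eqref{entry} and the definition of $\tilde\tau$. Using \eqref{entry}, \eqref{stable} and Leibniz's rule, we get
\[
|\nabla_{e_1}\cdots\nabla_{e_l}\cU(x')|\le C\sum_\Omega\sum_{i,j}h^*_{ij}(x)^{2p}\prod_{s=1}^l\tilde\tau_{a_s}^{\{i,j\}}\tilde\tau_{b_s}^{\{i,j\}}.
\]
By the chain rule, the derivative of $F$ is a sum, with bounded coefficients, of products of at most six derivatives of $\cU$, among which $\nabla_{e_1},\dots,\nabla_{e_l}$ are distributed. Give the pair $(i,j)$ the mass $\sum_\Omega h^*_{ij}(x)^{2p}$. For $1\le q\le6$, push the $q$th power of this measure forward under the map sending $q$ pairs to the set of all their vertices. Let $\pi_x$ be the sum of these six measures. Its mass is bounded by \eqref{mass}, and the required estimate holds because $\tau_u^\cI$ increases with $\cI$. \done

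\begin{lemma}\label{compare}
If the array $x$ satisfies \eqref{A} and $g$ is the Gaussian array, then $\E F(x)-\E F(g)\to0$.
\end{lemma}

\pf Put $B_l(r)=\sum_{u\in V_r}\tau_u^l$. For $l=3,4$ and $|\cI|\le12$,
\[
B_l(r)\le C\big(K^{l/2}n_r^{1-l/2+2l\eps}+K^{-l/2}\one\{V_r\cap\cI\ne\emptyset\}\big).
\]
Since $K^6\Delta\le n^{1/2+0.24}$, $K^{9/2}\Delta\le n^{1/8+0.18}$ and $K^4\Delta=n^{0.16}$, we have, uniformly in $\cI$,
\begin{align}
\sum_rB_3(r)^3&\le C\big(K^{9/2}\Delta n^{-1/2+18\eps}+K^{-9/2}\big)\to0,\label{B3}\\
\sum_rB_4(r)^2&\le C\big(K^4\Delta n^{-1+16\eps}+K^{-4}\big)\to0.\label{B4}
\end{align}
Also, by \eqref{tau},
\begin{equation}\label{six}
(\tau_u+d_u^{-1/4})^6\le C\tau_u^3 .
\end{equation}

{\it Step 1. Truncation and interpolation.} Replace $x_{ab}$ by $x_{ab}\one\{|x_{ab}|\le(d_ad_b)^\eps\}$, and do the same for $g$. By \eqref{A}, an entry changes with probability $O((d_ad_b)^{-2})$, and its mixed moments of orders one and two change by $O((d_ad_b)^{-2})$. Moreover,
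\begin{equation}\label{trunc}
\sum_{(a,b)}(d_ad_b)^{-2}=\sum_r\frac1{n_rn_{r+1}}\le\frac\Delta n\to0 .
\end{equation}
So it suffices to compare the truncated arrays, which lie in $\cB$.

For $0\le\theta\le1$ let $x^\theta$ have independent entries, the law of $x_e^\theta$ being the mixture of the laws of $x_e$ and $g_e$ with weights $\theta$ and $1-\theta$. Take $x^\theta$ independent of $x$ and $g$. Write $x^\theta[e\gets z]$ for the array with its $e$th entry replaced by $z$. Then
\begin{equation}\label{interp}
\frac d{d\theta}\E F(x^\theta)=\sum_e\E\big(F(x^\theta[e\gets x_e])-F(x^\theta[e\gets g_e])\big).
\end{equation}
We show that this is $o(1)$ uniformly in $\theta$. Expand each summand by Taylor's formula around $x^\theta[e\gets0]$. By Lemma~\ref{deriv} and \eqref{trunc}, the terms of order at most two contribute $o(1)$. All the other terms will be estimated by Lemma~\ref{deriv} with the same measure $\pi_{x^\theta}$, so sums over edges can be taken inside the integral.

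If $m\le2$, we stop at the remainder of order three. By \eqref{six}, which covers the edges $(a,a)$ occurring when $m=1$, these remainders sum to at most
\[
C\sup_\cI\sum_{r=1}^m\big(B_3(r)B_3(r+1)+B_3(r)\big).
\]
This tends to zero by \eqref{B3}, and the proof is complete for $m\le2$.

If $m\ge3$, we stop at the remainder of order four. These remainders sum to at most $C\sup_\cI\sum_rB_4(r)B_4(r+1)$, which tends to zero by \eqref{B4}. It remains to prove that
\begin{equation}\label{third}
\sum_e\big|\E\Psi_e(x^\theta[e\gets0])\big|\to0,\qquad\text{where }\Psi_e=\partial_e^l\bar\partial_e^{3-l}F,\quad0\le l\le3 .
\end{equation}

{\it Step 2. The third order terms.} Let $e=(a,b)$. Multiply row $a$ of $X$ by $e^{\mathrm i\vartheta}$ and column $a$ by $e^{-\mathrm i\vartheta}$. This conjugates $H$ by a diagonal unitary matrix and preserves the eigenvalues of $P$, so it preserves $F$. It therefore multiplies $\Psi_e$ by $e^{-\mathrm i(2l-3)\vartheta}$. Differentiating at $\vartheta=0$, we find that at every array with $x_e=0$,
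\begin{equation}\label{ward}
(3-2l)\Psi_e=\sum_{e'=(a,c)\ne e}\mathcal L_{e'}\Psi_e-\sum_{e'=(c,a)}\mathcal L_{e'}\Psi_e,\qquad\mathcal L_{e'}=x_{e'}\partial_{e'}-\bar x_{e'}\bar\partial_{e'} .
\end{equation}
The coefficient $3-2l$ is odd, hence nonzero.

Fix one of these edges $e'$, and regard $\Psi_e$ as a function of $z=x_{e'}$. In the Taylor expansion at $z=0$ the two terms containing $|z|^2$ cancel, leaving
\[
\mathcal L_{e'}\Psi_e(z)=z\,\partial\Psi_e(0)-\bar z\,\bar\partial\Psi_e(0)+z^2\partial^2\Psi_e(0)-\bar z^2\bar\partial^2\Psi_e(0)+O\Big(|z|^3\sup_{|w|\le|z|}|\nabla^3\Psi_e(w)|\Big).
\]
In taking the expectation we may let $z$ be a copy of $x^\theta_{e'}$ independent of $x^\theta$. By \eqref{tau},
\[
|\E z|+|\E z^2|\le C(d_ad_c)^{-2}\le C(\tau_a\tau_c)^2 .
\]
Apply Lemma~\ref{deriv} with $\cF=\{e,e'\}$. Since $m\ge3$, only $a$ can be both an initial and a terminal vertex. Using \eqref{six}, we get
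\[
\big|\E(\mathcal L_{e'}\Psi_e)(x^\theta[e\gets0])\big|\le C\,\E\int\tilde\tau_a^6\tau_b^3\tau_c^3\,d\pi_{x^\theta}\le C\,\E\int\tau_a^3\tau_b^3\tau_c^3\,d\pi_{x^\theta}.
\]
By \eqref{ward} and H\"older's inequality, the sum in \eqref{third} is at most
\[
C\sup_\cI\sum_rB_3(r)B_3(r+1)\big(B_3(r+1)+B_3(r-1)\big)\le C\sup_\cI\sum_rB_3(r)^3 .
\]
This tends to zero by \eqref{B3}. \done

The last two lemmas are for the case $\alpha=\infty$. In that case $m\ge n\Delta\to\infty$. Write $P'=\hat A_2\cdots\hat A_m$.

\begin{lemma}\label{clt}
Assume \eqref{A}, $\Delta\to\infty$ and $\Delta=o(n^3)$. Then $\PP(P'\ve_1\ne0)\to1$, and
\[
\Delta^{-1/2}\Big\{\ln\|P'\ve_1\|^2-\sum_{r=1}^m\big(\psi(n_r)-\ln n_r\big)+\Xi_n\Big\}\xrightarrow{d}N(0,1).
\]
\end{lemma}

\pf Put $v_{m+1}=\ve_1$. For $r=m,\dots,2$, let $R_r=\|\hat A_rv_{r+1}\|^2$ and $v_r=R_r^{-1/2}\hat A_rv_{r+1}$, with $v_r=\ve_1$ if $R_r=0$. Then $\|P'\ve_1\|^2=\prod_{r=2}^mR_r$. Let $\E_r$ denote expectation given $A_{r+1},\dots,A_m$, and set
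\[
\theta_r=\sum_b|v_{r+1}(b)|^3,\qquad\kappa_{r,b}=\frac1{n_r}\sum_a\big(\E|x^{(r)}_{ab}|^4-2\big),\qquad Z_r=\sum_b\kappa_{r,b}|v_{r+1}(b)|^4 .
\]
Note that $|Z_r|\le C\theta_r\le C$.

Under $\E_r$, the coordinates $\xi_{r,a}$ of $A_rv_{r+1}$ are independent. Their joint cumulants with their conjugates agree with those of a standard complex normal variable up to order two, and are $O(\theta_r)$ in each higher order. In particular their moments are bounded, and $n_r^{-1}\sum_a\E_r|\xi_{r,a}|^4=2+Z_r$. Since $R_r$ is the average of the $|\xi_{r,a}|^2$, we get $\E_rR_r=1$, $\E_r|R_r-1|^q\le Cn_r^{-q/2}$ for each fixed $q$, and
\[
\E_r(R_r-1)^2=\frac{1+Z_r}{n_r},\quad
\E_r(R_r-1)^3=\frac{2+O(\theta_r)}{n_r^2},\quad
\E_r(R_r-1)^4=\frac{3+O(\theta_r+n_r^{-1})}{n_r^2}.
\]
Thus $\PP(R_r<1/2)\le Cn_r^{-5}$, and $\PP(\min_rR_r<1/2)\le C\Delta n^{-4}\to0$. We may therefore replace $\ln R_r$ by $\ell_r=\ln\max(R_r,1/2)$. This differs from the fourth Taylor polynomial of $\ln R_r$ at $1$ by $O(|R_r-1|^5)$. Using \eqref{psi} and $\frac23-\frac34=-\frac1{12}$, we obtain
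\begin{align}
\E_r\ell_r&=\psi(n_r)-\ln n_r-\frac{Z_r}{2n_r}+O\big(n_r^{-2}(\theta_r+n^{-1/2})\big),\label{mean}\\
\E_r(\ell_r-\E_r\ell_r)^2&=n_r^{-1}\big(1+O(\theta_r+n^{-1/2})\big),\qquad\E_r(\ell_r-\E_r\ell_r)^4\le Cn_r^{-2}.\label{var}
\end{align}

On $\{R_{r+1}\ge1/2\}$ we have $|v_{r+1}(b)|^2\le2|\xi_{r+1,b}|^2/n_{r+1}$. Hence $\E\theta_r\le Cn^{-1/2}$ for $r\le m-1$. On the same event,
\[
n_{r+1}Z_r=R_{r+1}^{-2}\cdot\frac1{n_{r+1}}\sum_b\kappa_{r,b}|\xi_{r+1,b}|^4 .
\]
Under $\E_{r+1}$ the last average has mean $2\kappa_r+O(\theta_{r+1})$ and variance $O(1/n)$. It follows that $\E|n_{r+1}Z_r-2\kappa_r|\le Cn^{-1/2}$ for $r\le m-2$. Summing \eqref{mean}, and bounding the terms with $r\in\{1,m-1,m\}$ by a constant, we get
\[
\E\Big|\sum_{r=2}^m\E_r\ell_r-\sum_{r=1}^m\big(\psi(n_r)-\ln n_r\big)+\Xi_n\Big|\le C(1+\Delta n^{-3/2})=o(\Delta^{1/2}).
\]
By \eqref{var}, the conditional variances of the martingale differences $\Delta^{-1/2}(\ell_r-\E_r\ell_r)$ sum to $1+o_p(1)$, and their fourth moments sum to $o(1)$. The martingale central limit theorem completes the proof. \done

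\begin{lemma}\label{small}
Let $x_1,\dots,x_N$ be independent variables satisfying \eqref{A}, and let $q_1,\dots,q_N\in\mathbb C^d$ satisfy $\sum_j\|q_j\|^2=1$. Then for every $\eta>0$,
\[
\PP\Big(\Big\|\sum_jx_jq_j\Big\|\le\eta\Big)\le C\big(\eta^2+\eta^{-3}\max_j\|q_j\|\big),
\]
where $C$ does not depend on $N$ or $d$.
\end{lemma}

\pf The probability is at most $e\,\E\exp(-\eta^{-2}\|\sum_jx_jq_j\|^2)$. Replace the $x_j$ one at a time by standard complex normal variables. By Taylor's formula the expectation changes by at most $C\eta^{-3}\sum_j\|q_j\|^3$. For normal variables it equals $\det(\Id+\eta^{-2}\sum_jq_jq_j^*)^{-1}$, which is at most $\eta^2$. \done

\subsection{Proofs of Theorems~\ref{t1} and~\ref{t2}}\label{s2}

\noindent{\it Proof of Theorem~\ref{t1}.} We treat finite and infinite $\alpha$ separately.

\medskip
{\it Case 1: $\alpha<\infty$.} Fix $y_1,\dots,y_k$ and write $\mathbf N=(N(y_1),\dots,N(y_k))$. For the Gaussian array $g$, let $E_n$ be the intersection of the events given by Lemma~\ref{gauss} for $y_1,\dots,y_k$. Since $4p\eps=8$,
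\[
\E\big(\cU(g)\one_{E_n}\big)\le Cn^2\Big(\sum_rn_r^{-7}\Big)^2\to0 .
\]
As $\theta$ in Lemma~\ref{gauss} is arbitrary, $\PP(\cU(g)>1)\to0$. By \eqref{F} and Lemma~\ref{compare},
\[
\PP(\mathbf N(x)\in\mathcal S)\ge\E F(x)=\E F(g)+o(1)\ge\PP(\mathbf N(g)\in\mathcal S)-o(1).
\]
The same holds for the complement of $\mathcal S$. Therefore
\begin{equation}\label{transfer}
\PP(\mathbf N(x)\in\mathcal S)-\PP(\mathbf N(g)\in\mathcal S)\to0\qquad\text{for every }\mathcal S\subset\mathbb Z^k.
\end{equation}
Take $k=1$ and $\mathcal S=\{0\}$. Lemma~\ref{counts} then gives \eqref{QX} for the array $x$. Since $\Xi_n=o(\Delta^{1/2}b_n)$ and $\Phi_\alpha$ is continuous, \eqref{mainlimit} follows.

\medskip
{\it Case 2: $\alpha=\infty$.} Let $\rho_1\ge\dots\ge\rho_n$ be the moduli of the eigenvalues of $P=\hat A_1P'$, and put $S=n^{-1/2}\|P'\|$. For nonnegative random variables, write $Y_n\asymp_pY_n'$ if both are positive with probability tending to one and $\ln(Y_n/Y_n')=O_p(1)$. By Lemma~\ref{clt} it suffices to prove
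\begin{equation}\label{goal}
\rho_1\asymp_pS\asymp_p\|P'\ve_1\| .
\end{equation}

{\it Step 1.} Let $B\ne0$ be deterministic, and let $A$ be a matrix with $N\ge n$ rows and independent entries satisfying \eqref{A}. The squared row norms of $AB/\|B\|$ are independent, with mean one and bounded second moments. By Chebyshev's inequality and a union bound, uniformly in $B$, we have $\|AB\|^2=(1+o_p(1))N\|B\|^2$, and the largest row norm of $AB$ is $o_p(\|AB\|)$. The transposed statement holds for columns.

Write $P'=P''\hat A_m$. By Lemma~\ref{clt}, with probability tending to one no product of consecutive factors of $P'$ vanishes. Apply the preceding observation to $A_2$, $A_{m-1}$ and $A_m$ in turn, conditioning on the other factors. We find that
\[
\max_{a,b}|P'_{ba}|=o_p(\|P'\|),\qquad\max_b\|P''\ve_b\|=o_p(\|P''\|),\qquad S^2=(1+o_p(1))\frac{\|P''\|^2}{n_m}.
\]
Now
\[
\tr P=n^{-1/2}\sum_{a,b}x^{(1)}_{ab}P'_{ba},\qquad P'\ve_1=n_m^{-1/2}\sum_bx^{(m)}_{b1}P''\ve_b .
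\]
Conditional second moments bound these sums from above, and Lemma~\ref{small} bounds them from below. Hence
\begin{equation}\label{trS}
|\tr P|\asymp_pS\asymp_p\|P'\ve_1\| .
\end{equation}
By Lemma~\ref{clt}, \eqref{psi} and $|\Xi_n|\le C\Delta/n$, this implies
\begin{equation}\label{sizeS}
\ln S=-\Delta/4+o_p(\Delta).
\end{equation}

{\it Step 2.} Write $\det(\Id+wP)=\sum_{k=0}^nc_kw^k$. Distinct $k\times k$ minors of $\hat A_r$ are orthogonal in $L^2$, and each has second absolute moment $k!\,n_r^{-k}$. By the Cauchy--Binet formula, $\E(|c_k|^2\mid P')$ is $k!\,n^{-k}$ times the $k$th elementary symmetric function of the squared singular values of $P'$. Therefore
\begin{equation}\label{coef}
\E\big(|c_k|^2\mid P'\big)\le S^{2k},\qquad\text{and similarly}\qquad
\E|c_k|^2=\prod_r\binom{n_r}k\frac{k!}{n_r^k}\le e^{-\Delta k(k-1)/2}.
\end{equation}
The elementary root bound $\rho_1\le2\max_{k\ge1}|c_k|^{1/k}$ and the first estimate in \eqref{coef} give
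\begin{equation}\label{upper}
\PP(\rho_1>2JS)\le\sum_{k\ge1}J^{-2k},\qquad J>1.
\end{equation}

{\it Step 3.} By Jensen's formula, concavity of the logarithm and Parseval's identity, for every $R>0$,
\[
(R\rho_k)^{2k}\le\prod_j\max(1,R\rho_j)^2\le\sum_j|c_j|^2R^{2j}.
\]
Take $R^2=e^{\Delta(k-1/2)}$. The second estimate in \eqref{coef} yields
\[
\E\rho_k^{2k}\le e^{-\Delta k(k-1)/2}\sum_je^{-\Delta(j-k)^2/2}\le Ce^{-\Delta k(k-1)/2}.
\]
Thus $\E\rho_k\le Ce^{-\Delta(k-1)/4}$ and $\E\sum_{k\ge3}\rho_k\le Ce^{-\Delta/2}$. By \eqref{sizeS},
\[
|\tr P|\le2\rho_1+\sum_{k\ge3}\rho_k=2\rho_1+o_p(S).
\]
Together with \eqref{trS} and \eqref{upper}, this proves \eqref{goal} and hence the theorem. \done

\noindent{\it Proof of Theorem~\ref{t2}.} The $j$th coordinate of the vector in the theorem is at most $y_j$ exactly when $N(y_j)\le j-1$. Apply \eqref{transfer} with $\mathcal S=\{(i_1,\dots,i_k):i_j\le j-1\text{ for all }j\}$. By Lemma~\ref{counts}, the joint distribution function at $(y_1,\dots,y_k)$ converges to
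\[
\PP\big(\Pi_\alpha(y_j,\infty)\le j-1,\ 1\le j\le k\big).
\]
This is the joint distribution function of the $k$ largest points of $\Pi_\alpha$. \done

\begin{thebibliography}{99}

\bibitem{ARRS} Adhikari, K., Reddy, N. K., Reddy, T. R. and Saha, K. (2016). Determinantal point processes in the plane from products of random matrices. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 16--46.

\bibitem{BCG} Bordenave, C., Chafa\"\i, D. and Garc\'\i a-Zelada, D. (2022). Convergence of the spectral radius of a random matrix through its characteristic polynomial. {\it Probab. Theory Related Fields} 182, 1163--1181.

\bibitem{BD} Bourgade, P. and Dubach, G. (2020). The distribution of overlaps between eigenvectors of Ginibre matrices. {\it Probab. Theory Related Fields} 177, 397--464.

\bibitem{BJW} Burda, Z., Janik, R. A. and Waclaw, B. (2010). Spectrum of the product of independent random Gaussian matrices. {\it Phys. Rev. E} 81, 041132.

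\bibitem{CM} Chalker, J. T. and Mehlig, B. (1998). Eigenvector statistics in non-Hermitian random matrix ensembles. {\it Phys. Rev. Lett.} 81, 3367--3370.

\bibitem{CEX} Cipolloni, G., Erd\H{o}s, L. and Xu, Y. (2023). Universality of extremal eigenvalues of large random matrices. arXiv:2312.08325.

\bibitem{CO} Coston, N. and O'Rourke, S. (2018). Gaussian fluctuations for linear eigenvalue statistics of products of independent iid random matrices. arXiv:1809.08367.

\bibitem{GT} G\"otze, F. and Tikhomirov, A. (2010). On the asymptotic spectrum of products of independent random matrices. arXiv:1012.2710.

\bibitem{HJ} Hanin, B. and Jiang, T. (2025). Global universality of singular values in products of many large random matrices. arXiv:2503.07872.

\bibitem{HN} Hanin, B. and Nica, M. (2020). Products of many large random matrices and gradients in deep neural networks. {\it Comm. Math. Phys.} 376, 287--322.

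\bibitem{JQ} Jiang, T. and Qi, Y. (2017). Spectral radii of large non-Hermitian random matrices. {\it J. Theoret. Probab.} 30, 326--364.

\bibitem{KY} Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. {\it Probab. Theory Related Fields} 169, 257--352.

\bibitem{KOV} Kopel, P., O'Rourke, S. and Vu, V. (2020). Random matrix products: universality and least singular values. {\it Ann. Probab.} 48, 1372--1410.

\bibitem{Kos} Kostlan, E. (1992). On the spectra of Gaussian matrices. {\it Linear Algebra Appl.} 162--164, 385--388.

\bibitem{MM1} Ma, Y. and Meng, X. (2025). Precise convergence rate of spectral radius of product of complex Ginibre. arXiv:2510.07942.

\bibitem{MM2} Ma, Y. and Meng, X. (2026). From Gaussian to Gumbel: extreme eigenvalues of complex Ginibre products with exact rates. arXiv:2604.13134.

\bibitem{OS} O'Rourke, S. and Soshnikov, A. (2011). Products of independent non-Hermitian random matrices. {\it Electron. J. Probab.} 16, 2219--2245.

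\bibitem{QX} Qi, Y. and Xie, M. (2020). Spectral radii of products of random rectangular matrices. {\it J. Theoret. Probab.} 33, 2185--2212.

\bibitem{Rid} Rider, B. (2003). A limit theorem at the edge of a non-Hermitian random matrix ensemble. {\it J. Phys. A} 36, 3401--3409.

\bibitem{RS} Rider, B. and Sinclair, C. D. (2014). Extremal laws for the real Ginibre ensemble. {\it Ann. Appl. Probab.} 24, 1621--1651.

\bibitem{SX} Schnelli, K. and Xu, Y. (2022). Convergence rate to the Tracy--Widom laws for the largest eigenvalue of Wigner matrices. {\it Comm. Math. Phys.} 393, 839--907.

\bibitem{TV} Tao, T. and Vu, V. (2011). Random matrices: universality of local eigenvalue statistics. {\it Acta Math.} 206, 127--204.

\end{thebibliography}

\end{document}
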